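\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Extensivity and anomalous entropy scaling in multiplex networks of nonlinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the sum $H_{KS}$ of the positive Lyapunov exponents grows with the size $N$ of a multiplex network whose degrees are of order $N^{\theta}$ and whose couplings are of order $N^{-\theta}$. This scaling is known to maintain extensivity for weakly coupled shift maps. We treat nonlinear maps with additive noise, in states without collective oscillations, and make no expansion in the coupling strength. For every topology, we prove that $H_{KS}$ equals the sum of the positive conditional exponents of the nodes up to $o(N)$. This gives a necessary and sufficient condition for extensivity. When all nodes are conditionally stable, the growth is governed by the positive zero $q$ of the generalised Lyapunov exponent of a single node. For $q<1$, no topology produces more entropy than $N^{1-\theta q/(2-q)+o(1)}$, and random and small-world networks attain this bound. For $q>1$, the entropy of random networks drops to $O(\log N)$.
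\end{abstract}

\section{Introduction}

Large networks of simple units can be unstable in many directions of phase space at once, and a basic question is how this instability depends on the number $N$ of units. Its usual measure is the sum $H_{KS}$ of the positive Lyapunov exponents (LEs). Chaos is called extensive when $H_{KS}$ is of order $N$. Ruelle \cite{Ruelle} argued that this is the rule for short-range interactions. His argument, which splits the system into nearly independent regions, does not apply when every unit has many neighbours.

Antonopoulos and Baptista \cite{AB} studied this situation in multiplex networks made of two identical layers of shift maps. The Jacobian is then constant, and they expanded $H_{KS}$ to first order in the couplings. They concluded that, if the sums of the intra- and inter-degrees grow as $N^{\theta+1}$, couplings of order $N^{-\theta}$ that keep all LEs positive maintain extensivity. They also asked which topologies maximise $H_{KS}$, and explored this numerically for small-world layers.

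For nonlinear units the Jacobians fluctuate and do not commute, and most of what is known is numerical or heuristic. Extensivity has been observed in sparse random networks \cite{Luccioli}. For global coupling, Takeuchi et al.\ \cite{Takeuchi} found a flat bulk of LEs between two bands of logarithmic size, and Velasco et al.\ \cite{Velasco} related the size dependence of the largest LE to a power-law tail of the Lyapunov vector. Shinoda and Kaneko \cite{SK} observed a number of positive LEs that grows as a fractional power of $N$, in a regime where synchronised clusters form and dissolve. Recently, Clark \cite{Clark} computed the bulk spectrum of random neural networks by a cavity method, assuming an exchange of limits (see also \cite{WD}). It has long been known that fluctuating multipliers make weak coupling a singular perturbation \cite{Daido,LPR}. For $2\times2$ matrices, the order of the singularity is set by the zero of a moment function \cite{DH,GGG}, which is also Kesten's tail index \cite{Kesten}.

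In this paper, we keep the scaling of \cite{AB} and allow nonlinear maps with noise and any number of unequal layers. We assume that the field felt by each node is nearly constant, and we prove this under an explicit condition that does not depend on $N$. Let $\chi_i$ be the LE of node $i$ in its constant field. We first show that, for every topology,
\[
H_{KS}=\sum_i\chi_i^++o(N),\qquad \chi^+=\max(\chi,0).
\]

We then find the growth of $H_{KS}$ when all the $\chi_i$ are negative. Let $q$ be the order of the moment of a node's finite-time expansion that neither grows nor decays. For random layers,
\begin{equation}\label{law}
H_{KS}=N^{\,1-\theta q/(2-q)+o(1)}\quad(q<1),\qquad H_{KS}=O(\log N)\quad(q>1).
\end{equation}
The first law also holds for small-world layers, and no topology has a larger exponent. This solves the maximisation problem of \cite{AB} at the level of exponents for $q<1$. To our knowledge, neither Eq.~\eqref{law} nor its optimality has been stated before.

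\section{Materials and Methods}

\subsection{The calculation of Lyapunov exponents}

Let $J_n$ be a bounded, stationary, ergodic sequence of $N\times N$ matrices with LEs $\lambda_1\ge\dots\ge\lambda_N$, and write $J^{(t)}=J_t\cdots J_1$. We set
\[
H(u)=\sum_i(\lambda_i-u)^+,\qquad H_{KS}=H(0).
\]
As in \cite{AB}, we call $H_{KS}$ the entropy. For a matrix $X$ with singular values $\sigma_j$, let
\[
\Psi(X)=\sum_j\log^+\sigma_j=\max_{0\le k\le N}\log\|{\wedge^k}X\| .
\]
This function is subadditive on products. By the subadditive ergodic theorem, for every $t\ge1$,
\begin{equation}\label{kingman}
\sum_{i\le k}\lambda_i=\lim_{T\to\infty}\frac1T\,\E\log\|{\wedge^k}J^{(T)}\|,
\qquad H(u)\le\frac1t\,\E\,\Psi(e^{-ut}J^{(t)}).
\end{equation}

We write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_*$ for the operator, Hilbert--Schmidt and trace norms. The submatrix with rows $I'$ and columns $I$ is $X_{I'I}$. Constants $c,C>0$ never depend on $N$. Mirsky's inequality for singular values \cite{Bhatia} gives
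\begin{equation}\label{mirsky}
|\Psi(X)-\Psi(X')|\le\|X-X'\|_* .
\end{equation}
We also use the following fact. Suppose that $\|J_n\|\le C$, and that changing each of $J_1,\dots,J_t$ by a matrix of rank at most $\nu$ gives a product of norm at most $1$. Then $J^{(t)}$ has at most $t\nu$ singular values above $1$, so
\begin{equation}\label{rank}
\Psi(J^{(t)})\le Ct^2\nu .
\end{equation}

\subsection{Network models considered}

The nodes form a fixed number of layers, each with at least $cN$ nodes. All intra- and inter-connections are collected in a symmetric matrix $W=(w_{ij})$ with $w_{ij}\ge0$ and $w_{ii}=0$. The node strengths are $s_i=\sum_jw_{ij}$ and the Laplacian is $L=\operatorname{diag}(s_i)-W$. With $d=N^\theta$ and $0<\theta\le1$, the scaling of \cite{AB} reads
\begin{equation}\label{scaling}
w_{ij}\le K/d,\qquad s_i\le K,
\end{equation}
for a constant $K$. It implies $\|W\|_{HS}^2\le K^2N/d$ and $\|W\|_*\le KN/\sqrt d$.

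The state $x_n\in[0,1)^N$ evolves by
\begin{equation}\label{model}
x_{n+1}=f(x_n)-Lx_n+\xi_n \pmod 1,
\end{equation}
where $f\in C^1[0,1]$ acts on each coordinate. The noises $\xi_{i,n}$ are independent, with a $C^1$ density $\rho$ on the circle such that $0<\rho_-\le\rho\le\rho_+$. The chain then has a unique stationary law, which is ergodic, and we always use it. The Jacobian is
\[
J_n=D_n+W,\qquad D_n=\operatorname{diag}(a_{i,n}),\qquad a_{i,n}=f'(x_{i,n})-s_i .
\]
The multipliers $a_{i,n}$ are bounded by $A=1+K+\max|f'|$. We assume that, for some $\gamma\in(0,1]$,
\begin{equation}\label{nondeg}
\operatorname{Leb}\{x:|f'(x)-v|\le r\}\le Cr^\gamma\qquad(v\in\mathbb R,\ r>0).
\end{equation}
This holds for every non-affine $f$ that is analytic on $[0,1]$. The shift map $f(x)=2x$ of \cite{AB} is treated separately in Sec.~\ref{sec:ext}.

A node of strength $s$ in a constant field $m$ follows the chain
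\[
y_{n+1}=f(y_n)-sy_n+m+\xi_n\pmod1 .
\]
Its conditional and generalised LEs, for the stationary chain and $p\ge0$, are
\[
\chi=\E\log|f'(y_0)-s|,\qquad
\Lambda(p)=\lim_{t\to\infty}\frac1t\log\E\prod_{n=1}^t|f'(y_n)-s|^p .
\]
The transition density lies between $\rho_-$ and $\rho_+$, so these moments are multiplicative in $t$ up to bounded factors. Hence, uniformly in $t$ and in the starting point $y$,
\begin{equation}\label{moments}
\E_y\prod_{n=1}^t|f'(y_n)-s|^p=e^{t\Lambda(p)+O(1)} .
\end{equation}
We have $\Lambda(0)=0$ and $\Lambda'(0)=\chi$. Moreover, $\Lambda$ is strictly convex. Indeed, given the states at even times, those at odd times are independent, with densities bounded above and below. By \eqref{nondeg}, the Cauchy--Schwarz inequality between two different moments therefore gains a fixed factor at each odd time. We define the \emph{index}
\[
q=\inf\{p>0:\Lambda(p)>0\}\in[0,\infty].
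\]
Then $\Lambda<0$ on $(0,q)$ and $\Lambda>0$ on $(q,\infty)$. Also, $q=0$ exactly when $\chi\ge0$.

Let $h_n=Wx_n$ be the vector of local fields. Our standing hypothesis excludes collective oscillations.
\begin{itemize}
\item[(I)] There are numbers $m_i$ such that $\Prob\bigl(\max_i|h_{i,n}-m_i|>\log^{-2}N\bigr)\le N^{-2}$.
\end{itemize}
We write $Q_i$ for the chain with parameters $(s_i,m_i)$, and $\chi_i$ for its exponent. For the sub-extensive laws we also assume that strengths and fields are asymptotically constant in each layer.
\begin{itemize}
\item[(R)] In each layer, $(s_i,m_i)$ converges uniformly to a limit as $N\to\infty$.
\end{itemize}
Each layer then has a limiting chain and an index. We let $q$ denote the smallest of these indices.

Two properties of the topology will be used where stated. The first concerns a layer $V$.
\begin{itemize}
\item[(T)] There is $\kappa>0$ with the following property. For all disjoint $I,I'\subset V$ with $|I|=|I'|=k\ge Nd^{-1}\log^2N$, the block $W_{I'I}$ has at least $\kappa k$ singular values not smaller than $\kappa\sqrt{k/(Nd)}$.
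\item[(E)] $W=W_0+Z$, where $W_0$ has bounded rank and bounded absolute row and column sums, and $\|Z\|\to0$.
\end{itemize}

These hypotheses are verified in Sec.~\ref{sec:SI}. Hypothesis (I) holds for every topology if
\begin{equation}\label{gain}
\Gamma\max_is_i\le\vartheta\rho_-\quad\text{for a fixed }\vartheta<1,\qquad \Gamma=\tfrac12\int|\rho'| .
\end{equation}
This covers any noise density below an $N$-independent coupling threshold, and any coupling for noise close enough to uniform. Property (T) holds for an arbitrary layer to which random links of mean degree of order $d$ are added. Property (E) holds for random multiplex networks.

\subsection{Two consequences of the noise}

\begin{lemma}\label{lem:compare}
Let $t=O(\log N)$. There is a process $\tilde x_0,\dots,\tilde x_t$ that equals $x_0,\dots,x_t$ with probability $1-O(N^{-2}\log N)$ and has the following properties, uniformly over pairs of distinct nodes $i,j$.
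\begin{enumerate}
\item[(i)] Given the past of $\tilde x$, the future paths of the two nodes have density $1+o(1)$ with respect to independent chains $Q_i,Q_j$ started at their current positions.
\item[(ii)] Unconditionally, their paths have density $1+o(1)$ with respect to independent stationary chains $Q_i,Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start $\tilde x$ from $x$ at time $-\lceil\log N\rceil$ and use the same noise. Replace the field of node $i$ by $m_i$ whenever the two differ by more than $\log^{-2}N$. By (I), no replacement occurs, with the stated probability.

Given the past, the next coordinates are independent, and their densities are within a factor $\exp(\pm C\log^{-2}N)$ of those of the $Q_i$. Multiplying over $O(\log N)$ steps proves (i). After $r$ steps from any point, $Q_i$ has density $1+O((1-\rho_-)^{r-1})$ with respect to its stationary law. This gives (ii).
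\end{proof}

Since $\Psi(J^{(t)})\le CNt$, replacing $x$ by $\tilde x$ changes the bound on $H_{KS}$ in \eqref{kingman} by $o(1)$.

The second lemma prevents accidental cancellations in the minors of $J^{(T)}$. It adapts the fractional moment method of Aizenman and Molchanov \cite{AM}. Divide $[0,1)$ into $M$ equal cells, and let $\mathcal F$ be the $\sigma$-field that records the cell of every $x_{i,n}$. For a set $B$ of pairs $(i,n)$, let $\partial_B$ be the derivative with respect to all the corresponding $a_{i,n}$. Put $\alpha=\gamma/2$.

\begin{lemma}\label{lem:small}
Let $P\not\equiv0$ be a real polynomial of degree at most one in each $a_{i,n}$, $1\le n\le T$. If $P$ and $B$ are determined by $\mathcal F$, then
\begin{equation}\label{pin}
\E\log|P|\ge\E\log|\partial_BP|-C_M\,\E|B| ,
\end{equation}
where $C_M$ depends only on $M$, $K$, $f$ and $\rho$. If $P$ is deterministic, then, with the supremum taken over complex $a'$,
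\begin{equation}\label{robust}
\E\log\sup_{\|a'-a\|_\infty\le\beta}|P(a')|\le\E\log|P(a)|+C\beta^\alpha NT .
\end{equation}
\end{lemma}

\begin{proof}
Consider the density of a trajectory as a function of one coordinate $x_{i,n}$. The transitions of node $i$ into and out of time $n$ contribute factors in $[\rho_-,\rho_+]$. The transition of another node $j$ varies by at most a factor $e^{Cw_{ji}}$. Since $\sum_jw_{ji}\le K$, the density of $x_{i,n}$, given its cell and all other coordinates, is at most $CM$. By \eqref{nondeg}, the conditional expectation of $|a_{i,n}-v|^{-\alpha}$ is at most $CM$ for every real $v$.

We may assume that $\partial_BP\not\equiv0$. List the variables of $B$ as $a_1,\dots,a_l$, and put $P_0=P$ and $P_j=\partial P_{j-1}/\partial a_j$. Then $P_j/P_{j-1}=1/(a_j-v_j)$, where $v_j$ does not depend on $a_1,\dots,a_j$. Integrating out $a_1$, then $a_2$, and so on, we get
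\[
\E\bigl(|\partial_BP/P|^\alpha\bigm|\mathcal F\bigr)\le(CM)^{|B|}.
\]
Jensen's inequality gives \eqref{pin}.

For \eqref{robust}, take $M=1$. By Taylor's formula,
\[
\sup|P(a')/P(a)|^\alpha\le\sum_B\beta^{\alpha|B|}\,|\partial_BP/P|^\alpha .
\]
The right side has expectation at most $(1+C\beta^\alpha)^{NT}$, and Jensen's inequality applies again.
\end{proof}

\section{Results}

\subsection{Extensivity in multiplex networks with arbitrary topology}\label{sec:ext}

For the shift map, the Jacobian is the constant symmetric matrix $2-L$, with or without noise. Inequality \eqref{mirsky} gives at once
\begin{equation}\label{shift}
\Bigl|H_{KS}-\sum_i\log^+|2-s_i|\Bigr|\le KN^{1-\theta/2}.
\end{equation}
Expanding the logarithm for small $s_i$ recovers the estimate of \cite{AB}. Equation \eqref{shift} also shows that the scaling \eqref{scaling} alone is not sufficient, because extensivity is lost when the strengths concentrate in $[1,3]$. For nonlinear maps we have the following.

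\begin{theorem}\label{thm:ext}
Under (I), for every topology and every real $u$,
\[
H(u)=\sum_i(\chi_i-u)^++o(N).
\]
In particular, $H_{KS}$ is extensive if and only if $\liminf N^{-1}\sum_i\chi_i^+>0$.
\end{theorem}

\begin{proof}
Write $H_0=\sum_i(\chi_i-u)^+$ and $S_i=\sum_{n=1}^t\log|a_{i,n}|$. The variables $\log|a_{i,n}|$ are uniformly bounded in $L^2$ by \eqref{nondeg}, and the chains $Q_i$ mix at a uniform exponential rate. Lemma~\ref{lem:compare} therefore gives, for fixed $t$ and large $N$,
\begin{equation}\label{clt}
\E|S_i-t\chi_i|\le C\sqrt t .
\end{equation}

Let $J^{(t)}(z)$ be the product of the matrices $D_n+zW$, for complex $z$. For $|z|\le3$, its distance from $J^{(t)}(0)$ in trace norm is at most $C^t\|W\|_*=o(N)$. Given $\eta>0$, take $t$ large and then $N$ large. By \eqref{mirsky} and \eqref{clt},
\begin{equation}\label{disc}
\frac1t\,\E\sup_{|z|\le3}\Psi\bigl(e^{-ut}J^{(t)}(z)\bigr)\le H_0+\eta N .
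\end{equation}
The case $z=1$ gives the upper bound on $H(u)$.

For the lower bound we use subharmonicity in the coupling, in the spirit of Herman \cite{Herman}. Let $I=\{i:\chi_i>u\}$ and $k=|I|$, which we may assume positive. For a multiple $T$ of $t$, put
\[
P(a,z)=e^{-kuT}\det J^{(T)}(z)_{II},\qquad \Phi(r)=\max_{|z-1|\le r}\log|P(a,z)| .
\]
By \eqref{disc} and subadditivity, $\E\Phi(2)\le T(H_0+\eta N)$. By \eqref{clt} and stationarity, for our large $t$,
\[
\E\Phi(1)\ge\E\log|P(a,0)|\ge T(H_0-\eta N).
\]
By Hadamard's three-circle theorem, $\Phi$ is convex in $\log r$. For $\beta<1/2$ and $b=\log_2(1/\beta)$, it follows that
\[
\E\Phi(\beta)\ge(1+b)\,\E\Phi(1)-b\,\E\Phi(2)\ge T\bigl(H_0-(1+2b)\eta N\bigr).
\]

Next, $P(a,z)=z^{kT}P(a/z,1)$, and $\|a/z-a\|_\infty\le2A\beta$ when $|z-1|\le\beta$. The polynomial $P(\cdot,1)$ has degree at most one in each variable, so \eqref{robust} gives
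\[
\E\Phi(\beta)\le\E\log|P(a,1)|+C\beta^\alpha NT .
\]
Finally, $|P(a,1)|\le e^{-kuT}\|{\wedge^k}J^{(T)}\|$. Letting $T\to\infty$ in \eqref{kingman}, we obtain
\[
H(u)\ge H_0-(1+2b)\eta N-C\beta^\alpha N .
\]
Choosing first $\beta$ and then $\eta$ small completes the proof.
\end{proof}

\subsection{Sub-extensivity: an upper bound for every topology}

From now on we assume both (I) and (R). A stable node still has rare bursts of expansion, and this suggests the exponent in \eqref{law}. A fraction $R^{-q}$ of the nodes is in a burst that amplifies perturbations by a factor $R$. Passing perturbations from one such set of nodes to the next multiplies them by about $(R^{-q}/d)^{1/2}$. The two effects balance at $R^{2-q}=d$, which leaves $Nd^{-q/(2-q)}$ unstable directions. We now prove the two halves of this prediction.

\begin{theorem}\label{thm:upper}
Let $\bar q=\min(q,1)$. For every topology,
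\[
H_{KS}\le N^{\,1-\theta\bar q/(2-\bar q)+o(1)} .
\]
\end{theorem}

\begin{proof}
The case $q=0$ is trivial. Otherwise, fix $0<p<\bar q$. By \eqref{moments}, there is a fixed time at which the $p$-th moment is below $1/4$ for every limiting chain and every starting point. By (R), it is below $1/2$ for every $Q_i$ when $N$ is large. By the Markov property, there is then $\epsilon>0$ such that, for all these chains and all $l$,
\[
\E_y\prod_{n=1}^l(e^\epsilon|a_{i,n}|)^p\le C .
\]

Let $t=\lceil C_1\log N\rceil$, with $C_1$ chosen below, and work with $\tilde x$. Let $g_i\ge1$ be the maximum of $\prod_ne^\epsilon|a_{i,n}|$ over all time intervals in $[1,t]$, including the empty one. Bounding the maximum by the sum and using Lemma~\ref{lem:compare}, we get
\[
\E g_i^p\le Ct^2,\qquad \E(g_ig_j)^p\le Ct^4\quad(i\ne j).
\]
Put $R=d^{1/(2-p)}$ and call node $i$ \emph{large} if $g_i>R$. The expected number of large nodes is at most $Ct^2NR^{-p}$. At these nodes, replace all multipliers by $0$ and $g_i$ by $1$. Denote the results by $\hat D_n$ and $\hat g=\operatorname{diag}(\hat g_i)$, and set
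\[
X=\hat g^{1/2}W\hat g^{1/2}.
\]
Since $\hat g_i\le\min(g_i,R)$ and $p<1$,
\[
\E\|X\|_{HS}^2=\sum_{i\ne j}w_{ij}^2\,\E\,\hat g_i\hat g_j\le C\frac Nd\,R^{2-2p}t^4=Ct^4NR^{-p}.
\]

Let $\delta=(1-e^{-\epsilon})/2$. By the singular value decomposition, $X=X_0+X_1$ with $\|X_1\|\le\delta$ and $\operatorname{rank}X_0\le\delta^{-2}\|X\|_{HS}^2$. Put $W_1=\hat g^{-1/2}X_1\hat g^{-1/2}$, and expand the product of the $t$ matrices $\hat D_n+W_1$. A term with $r$ factors $W_1$ has the form
\[
G_rW_1G_{r-1}\cdots W_1G_0 .
\]
Here $G_j$ is a product of $l_j$ consecutive matrices $\hat D_n$, and $\sum_jl_j=t-r$. Entrywise, $|G_j|\le e^{-\epsilon l_j}\hat g$. Each inner $G_j$ stands between two factors $\hat g^{-1/2}$, and each outer one stands next to one such factor. The term therefore has norm at most $R\,\delta^re^{-\epsilon(t-r)}$. Summing over the terms,
\[
\|(\hat D_t+W_1)\cdots(\hat D_1+W_1)\|\le R(e^{-\epsilon}+\delta)^t=R(1-\delta)^t\le1,
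\]
provided that $C_1$ is large.

Each $\hat D_n+W_1$ differs from $J_n$ by a matrix of rank at most $\nu$, where $\nu$ is the number of large nodes plus $\operatorname{rank}X_0$. By \eqref{kingman} and \eqref{rank},
\[
H_{KS}\le Ct\,\E\nu+o(1)\le CNd^{-p/(2-p)}\log^5N .
\]
The theorem follows on letting $p\uparrow\bar q$.
\end{proof}

\subsection{Sub-extensivity in random and small-world multiplex networks}

\begin{theorem}\label{thm:lower}
Suppose that $q<1$ and that some layer $V$ of index $q$ has property (T). Then, whatever the other layers and the inter-connections,
\[
H_{KS}=N^{\,1-\theta q/(2-q)+o(1)} .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, only the lower bound is needed. Fix $p\in(q,1)$ and $\epsilon\in(0,1)$ with $(1+\epsilon)p<2-p$. We will follow a $k$-dimensional volume carried by $k$ nodes, and move it repeatedly to nodes that are about to burst.

\medskip\noindent\emph{Step 1: bursts.}
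Let $s$ be the limiting strength in $V$, and let $b(x)$ be the positive part of $\inf|f'-s|-1/M$, the infimum being taken over the cell of $x$. For large $N$ and $i\in V$, we have $|a_{i,n}|\ge b(x_{i,n})$. Also, $b\to|f'-s|$ uniformly as $M\to\infty$. Since $\Lambda(p)>0$, Eq.~\eqref{moments} lets us fix $t_1$ and then $M$ such that the limiting chain satisfies
\[
\E_y\prod_{n=1}^{t_1}b(y_n)^p\ge3\qquad\text{for all }y.
\]
For $\tau=jt_1$ and $\Pi=\prod_{n=1}^\tau b(y_n)$, it follows that
\[
3^j\le\E_y\Pi^p\le1+\sum_{0\le g\le\tau\log A}e^{p(g+1)}\,\Prob_y(\Pi\ge e^g).
\]
The sum has $O(j)$ terms, and changing $y$ changes each probability by at most a factor $\rho_+/\rho_-$. So, for large $j$, there is an integer $g$ with
\begin{equation}\label{burst}
\Prob_y(\Pi\ge e^g)\ge2^je^{-pg}\qquad\text{for all }y.
\end{equation}
This forces $g\to\infty$ as $j\to\infty$. We fix $j$ large and then $\delta>0$ small, so that the constant $C_M$ of Lemma~\ref{lem:small} satisfies
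\begin{equation}\label{choice}
\delta+C_M(1+\delta\tau)/g\le\epsilon/8 .
\end{equation}
By (R), for large $N$ the probability in \eqref{burst} is at least $e^{-pg}$ for every chain $Q_i$ with $i\in V$.

Define
\[
r=\Bigl\lceil\frac{(1+\epsilon)\log d}{(2-p)g}\Bigr\rceil,\qquad G=rg,\qquad
k=\bigl\lfloor\tfrac14|V|e^{-pG}\bigr\rfloor,\qquad n_0=\Bigl\lceil\frac1{\kappa\delta}\Bigr\rceil .
\]
Then $k$ is of order $Nd^{-(1+\epsilon)p/(2-p)}$. Thus $k/N\to0$, while $kd/N$ grows as a positive power of $N$.

We divide time into \emph{epochs} of length $O(\log d)$. An epoch begins with $n_0$ pairs, each made of a \emph{pinning step} and a \emph{transfer step}. It continues with $r$ pairs, each made of a pinning step and a \emph{stretch} of $\tau$ steps. A node $i\in V$ is \emph{good} in the epoch if $\prod_nb(x_{i,n})\ge e^g$ on each of its $r$ stretches.

\medskip\noindent\emph{Step 2: targets.}
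Let $U=W+W^2+\dots+W^\tau$ and $\zeta=(k/N+1/d)^{1/2}$, so that $\zeta\to0$. A \emph{target} is a set $V^*$ of $k$ good nodes such that
\begin{equation}\label{target}
\sum_{j\in V^*}U_{ij}\le\zeta\qquad\text{for all }i\in V^* .
\end{equation}
We claim that an epoch has a target with probability $1-o(1)$. It suffices to show this for $\tilde x$.

By Step~1 and Lemma~\ref{lem:compare}, each node of $V$ is good with probability at least $\pi=\frac12e^{-pG}$. Discard good nodes using independent coins, so that each node is good and retained with probability exactly $\pi$. Any two nodes are then both retained with probability $(1+o(1))\pi^2$. Since $\pi|V|\ge2k$, Chebyshev's inequality shows that at least $3k/2$ nodes are retained, with probability $1-o(1)$.

The entries of $U$ are $O(1/d)$ and its row sums are bounded. The expected sum of $U_{ij}$ over retained $i$ and $j$ is therefore at most
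\[
CN(\pi^2+\pi/d)\le Ck\zeta^2 .
\]
So the expected number of retained nodes at which the sum over retained $j$ exceeds $\zeta$ is $O(k\zeta)=o(k)$. Deleting these nodes leaves a target, with probability $1-o(1)$.

In each epoch that has a target, we select one by a fixed rule. This selection is determined by $\mathcal F$.

\medskip\noindent\emph{Step 3: transfers.}
We maintain a current set $I\subset V$ of $k$ nodes, starting from a fixed set $I_0$. In an epoch without a target, $I$ does not change. Otherwise, let $k'=\lceil\delta k\rceil$.

At a transfer step with $|I\setminus V^*|\ge k'$, choose $k'$ nodes of $I\setminus V^*$ as columns and $k'$ nodes of $V^*\setminus I$ as rows. By (T), this block of $W$ has at least $l=\lceil\kappa k'\rceil$ singular values not smaller than $\kappa\sqrt{k'/(Nd)}$. The sum of the squares of its $l\times l$ minors is the $l$-th elementary symmetric function of its squared singular values. There are at most $4^{k'}$ such minors, so one of them has modulus at least
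\begin{equation}\label{transfer}
\bigl(c_\delta\sqrt{k/(Nd)}\,\bigr)^{l}.
\end{equation}
Remove the columns of this minor from $I$ and add its rows. If instead $|I\setminus V^*|<k'$, the transfer step is used as a further pinning step.

Each transfer moves at least $\kappa\delta k$ nodes into $V^*$. After $n_0$ transfer steps, therefore, $|I\setminus V^*|\le\delta k$. At most $k$ nodes have been moved in total.

\medskip\noindent\emph{Step 4: the volume.}
Let $T$ be a whole number of epochs, let $I_T$ be the final set, and put $P=\det J^{(T)}_{I_TI_0}$. We apply \eqref{pin} to the set $B$ that consists of
\begin{itemize}
\item all nodes of $I$, at each pinning step and at every step of an epoch without a target;
\item the nodes of $I\cap I'$, at a transfer from $I$ to $I'$;
\item the nodes of $I\setminus V^*$, at each step of a stretch.
\end{itemize}
Both $P$ and $B$ are determined by $\mathcal F$.

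Differentiating a minor of $J_n$ in $a_{i,n}$ gives zero unless $i$ is both a row and a column. In that case it deletes this row and column, up to sign. Hence, at a pinning step, differentiation turns $\wedge^kJ_n$ into the projection on the basis vector labelled by $I$. Since $\wedge^kJ^{(T)}$ is the product of the $\wedge^kJ_n$, the derivative $\partial_BP$ factorises.

Up to sign, a transfer contributes $\det W_{I'\setminus I,\,I\setminus I'}$, which is the minor in \eqref{transfer}. A stretch contributes
\[
\det(J'_\tau\cdots J'_1)_{FF},\qquad F=I\cap V^*,
\]
where $J'_1,\dots,J'_\tau$ are the Jacobians of the stretch with the rows and columns in $I\setminus V^*$ deleted. This $F\times F$ block is the sum of $\operatorname{diag}(\prod_na_{i,n})$ and a matrix whose entries are at most $CU_{ij}$ in modulus. The diagonal matrix has entries of modulus at least $e^g$. By \eqref{target} and the symmetry of $U$, the other matrix has norm at most $C\zeta$. So the stretch contributes at least $(e^g-C\zeta)^{(1-\delta)k}$ in modulus.

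As $\log(N/k)=pG+O(1)$, an epoch with a target adds at least
\[
k\bigl[(1-\delta)G-\tfrac12(\log d+pG)-o(\log d)\bigr]
\]
to $\log|\partial_BP|$, and at most $k(2n_0+r+\delta r\tau)$ to $|B|$. An epoch without a target adds $0$ and $O(k\log d)$, respectively, and has probability $o(1)$. By \eqref{pin} and \eqref{choice}, $\E\log|P|$ is at least the number of epochs multiplied by
\[
k\Bigl[\Bigl(1-\frac p2-\frac\epsilon8\Bigr)G-\frac12\log d-o(\log d)\Bigr]
\ge k\Bigl(\frac\epsilon4-o(1)\Bigr)\log d .
\]
Here we used $1-\frac p2-\frac\epsilon8\ge(1-\frac p2)(1-\frac\epsilon4)$ and $(1-\frac p2)G\ge\frac12(1+\epsilon)\log d$.

An epoch lasts $O(\log d)$ steps, and $|P|\le\|{\wedge^k}J^{(T)}\|$. Letting $T\to\infty$ gives
\[
H_{KS}\ge\lambda_1+\dots+\lambda_k\ge cNd^{-(1+\epsilon)p/(2-p)} .
\]
The theorem follows on letting $\epsilon\downarrow0$ and $p\downarrow q$.
\end{proof}

\subsection{Logarithmic entropy in random multiplex networks}

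As $q\uparrow1$, the exponent of Theorem~\ref{thm:lower} tends to $1-\theta$. On random networks it then jumps to zero.

\begin{theorem}\label{thm:log}
If $q>1$ and (E) holds, then $H_{KS}=O(\log N)$.
\end{theorem}

\begin{proof}
Fix $1<p<\min(q,2)$. The norm of $Z$ is bounded on $\ell^1$ and tends to zero on $\ell^2$. By the Riesz--Thorin theorem, it tends to zero on $\ell^p$.

We work with $\tilde x$. By \eqref{moments}, (R) and Lemma~\ref{lem:compare}(i), there is a fixed $t_1$ with the following property. For large $N$ and every node, the product of the next $t_1$ values of $|a_{i,n}|^p$ has conditional expectation at most $4^{-p}$, given the past.

A product $Y$ of $t_1$ consecutive matrices $D_n+Z$ differs from the product of the $D_n$ by $o(1)$ in the operator norm on $\ell^p$. For any vector $v$ determined by the past, Minkowski's inequality gives
\[
(\E\|Yv\|_p^p)^{1/p}\le\bigl(\tfrac14+o(1)\bigr)(\E\|v\|_p^p)^{1/p}\le\tfrac12(\E\|v\|_p^p)^{1/p}.
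\]
Iterate this over $r=\lceil3\log_2N\rceil$ blocks, starting from each coordinate vector, and put $t=rt_1$. Since $\|v\|_2\le\|v\|_p$,
\[
\E\|(D_t+Z)\cdots(D_1+Z)\|\le N2^{-r}\le N^{-2}.
\]
This product thus has norm at most $1$ with probability at least $1-N^{-2}$. Each of its factors differs from $J_n$ by $W_0$, which has bounded rank. Equations \eqref{kingman} and \eqref{rank} give $H_{KS}\le Ct+o(1)$.
\end{proof}

Some hypothesis on the topology is needed here. Suppose that $\min f'>1$ and $\min f'\ge\max_is_i$. Then $J_n$ has non-negative entries and row sums $f'(x_{i,n})$. Every connected component therefore has an LE of at least $\log\min f'$. A network made of separate modules of size of order $d$ has $H_{KS}\ge cN^{1-\theta}$, and so attains the bound of Theorem~\ref{thm:upper} for $q\ge1$.

\subsection{Extensivity in networks of perturbed shift maps}

All three regimes occur arbitrarily close to the map of \cite{AB}. Let
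\[
f(x)=2x+\frac{\omega}{2\pi}\sin2\pi x,\qquad0<\omega<1 .
\]
Take uniform noise and a random multiplex network whose strengths all tend to $s$, with $0<s<2-\omega$. Then \eqref{gain} holds, and
\[
\chi=\log\frac{2-s+\sqrt{(2-s)^2-\omega^2}}2,\qquad
\Lambda(p)=\log\int_0^1(2-s+\omega\cos2\pi y)^p\,dy .
\]
In particular, $\Lambda(1)=\log(2-s)$. Theorems \ref{thm:ext}--\ref{thm:log} give
\[
H_{KS}=
\begin{cases}
(\chi+o(1))N, & s<1-\omega^2/4,\\[2pt]
N^{\,1-\theta q/(2-q)+o(1)}, & 1-\omega^2/4\le s<1,\\[2pt]
O(\log N), & s>1 .
\end{cases}
\]
The threshold $s=1$ of Eq.~\eqref{shift} thus opens into a window of width $\omega^2/4$. Across this window, the exponent of $N$ falls continuously from $1$ towards $1-\theta$. For $s<1$, random layers have the largest exponent among all topologies with this limiting strength. For $s>1$, the modular networks above do.

\subsection{Extensivity and the curve of Lyapunov exponents}

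The function $H(u)/N$ is convex, and minus its derivative is the fraction of LEs above $u$. By Theorem~\ref{thm:ext}, if the empirical distribution of the $\chi_i$ converges, then that of the LEs converges to the same limit. The Lyapunov curve then collapses as $N$ grows, whatever the topology. Under (R), with converging layer fractions, the limit is a staircase with one plateau per layer.

Our results also describe the LEs above the highest plateau. Multiplying $J_n$ by $e^{-u}$ only changes constants in the proofs of Theorems \ref{thm:upper} and \ref{thm:lower}. It replaces $q$ by
\[
q(u)=\min_{\text{layers}}\ \inf\{p>0:\Lambda(p)>pu\}.
\]
This function is continuous where it is finite, because $\Lambda(p)/p$ is strictly increasing. The number $\mathcal N(u)$ of LEs above $u$ satisfies
\[
cH(u)\le\mathcal N(u)\le H(u-\epsilon)/\epsilon\qquad(\epsilon>0).
\]
If every layer has property (T) and $q(u)<1$, it follows that
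\[
\mathcal N(u)=N^{\,1-\theta q(u)/(2-q(u))+o(1)} .
\]
In particular, the number of positive LEs has the same exponent as the entropy. The band above the bulk is polynomially large, in contrast with the logarithmic band reported for global coupling \cite{Takeuchi}.

\section{Discussion}

Under the scaling of \cite{AB}, extensivity is decided by the conditional exponents of the nodes. The topology enters only through the strengths and the mean fields. Below the extensive regime, the topology determines the order of the entropy. For $q<1$, random links inside one layer of smallest index are enough to reach the largest possible exponent, $1-\theta q/(2-q)$. For $q>1$, random networks have at most logarithmic entropy, while modular networks with the same degrees and couplings can have entropy of order $N^{1-\theta}$.

The results have definite limits. The nonlinear theorems use the noise and hypothesis (I). They do not cover deterministic nonlinear maps, the clustered states of \cite{SK}, or the Hindmarsh--Rose networks simulated in \cite{AB}. The sub-extensive power laws are determined up to factors $N^{o(1)}$. At $q=1$ exactly, we have only the upper bound of Theorem~\ref{thm:upper} for random networks.

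\section{Supporting information}\label{sec:SI}

Here we verify the hypotheses of Sec.~2.2. The first argument is a contraction estimate of a standard type; compare \cite{TT} for global coupling.

\begin{proposition}
Conditions \eqref{scaling} and \eqref{gain} imply (I). Suppose in addition that the total weight from a node to each layer converges, uniformly within each layer. Then (R) holds.
\end{proposition}

\begin{proof}
Shifting the noise by $h$ changes its law by at most $\Gamma|h|$ in total variation. Each single-node kernel contracts the oscillation of functions by the factor $1-\rho_-$. The stationary mean $\mu(s,m)$ of a node is therefore Lipschitz in each argument, with constant $\Gamma/\rho_-$. By \eqref{gain}, the equations
\[
m_i=\sum_jw_{ij}\,\mu(s_j,m_j)
\]
are a contraction in the maximum norm, and we let $(m_i)$ be their solution. Under the additional assumption, the limiting equations for the layers are also a contraction. Their solution solves the equations above up to $o(1)$, which gives (R).

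Put $e_n=\max_j|h_{j,n}-m_j|$, and let $\phi_{j,r}$ be $Q_j^r$ applied to the function $y\mapsto y$. Its oscillation is at most $(1-\rho_-)^r$, and
\[
x_{j,0}-\mu(s_j,m_j)=\sum_{r\ge0}\bigl[\phi_{j,r}(x_{j,-r})-(Q_j\phi_{j,r})(x_{j,-r-1})\bigr].
\]
Given $x_{-r-1}$, the brackets of index $r$ are independent over $j$. Each has range at most $(1-\rho_-)^r$, and mean at most $(1-\rho_-)^r\Gamma e_{-r-1}$ in modulus.

Multiply by $w_{ij}$ and sum over $j$. Since $\sum_jw_{ij}^2\le K^2/d$, Hoeffding's inequality bounds the $L^v$ norm of the centred sum by $C_v(1-\rho_-)^rd^{-1/2}$. Taking the maximum over $i$ costs a factor $N^{1/v}$. Summing over $r$ and using stationarity, we find
\[
\|e_0\|_{L^v}\le C_vN^{1/v}d^{-1/2}+\vartheta\|e_0\|_{L^v}.
\]
Markov's inequality with $v=8/\theta$ gives (I) for large $N$.
\end{proof}

\begin{proposition}
Suppose that inside a layer $w_{ij}=w^0_{ij}+wX_{ij}$. Here the $w^0_{ij}$ are arbitrary deterministic weights and $w$ is of order $1/d$. The $X_{ij}$, $i<j$, are independent Bernoulli variables whose common mean is of order $d/N$ and at most $1/2$. Then (T) holds with probability tending to one.
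\end{proposition}

\begin{proof}
Fix $I$ and $I'$ as in (T), and let $Y=(X-X')_{I'I}$ for an independent copy $X'$ of $X$. The entries of $Y$ are independent and centred, with values in $\{-1,0,1\}$. Their variance $v$ is of order $d/N$, so $kv\ge c\log^2N$. Hence
\[
\E\|Y\|_{HS}^2=k^2v,\qquad\E\operatorname{tr}(YY^T)^2\le k^2v+2k^3v^2\le3k^3v^2 .
\]
H\"older's inequality gives $\E\|Y\|_*\ge k^{3/2}\sqrt{v/3}$.

Talagrand's inequality \cite{Talagrand} states that a convex $1$-Lipschitz function of independent variables in $[-1,1]$ deviates from its mean by more than $\lambda$ with probability at most $Ce^{-c\lambda^2}$. We apply it to $\|Y\|_*/\sqrt k$ and to $\|Y\|_{HS}$. Except with probability $Ce^{-ck^2v}$,
\[
\|Y\|_*\ge\tfrac12k\sqrt{kv},\qquad\|Y\|_{HS}\le2k\sqrt v .
\]
If exactly $l$ singular values of $Y$ exceed $\frac14\sqrt{kv}$, then
\[
\|Y\|_*\le\tfrac14k\sqrt{kv}+\sqrt l\,\|Y\|_{HS}.
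\]
Together these inequalities give $l\ge k/64$.

Call the block $W_{I'I}$ \emph{deficient} if fewer than $k/128$ of its singular values exceed $\frac18w\sqrt{kv}$. If two independent copies of the block are both deficient, Weyl's inequality applied to their difference $wY$ gives $l<k/64$. The block is therefore deficient with probability at most $Ce^{-ck\log^2N}$. A union bound over $k$ and over the at most $N^{2k}$ pairs of sets completes the proof.
\end{proof}

Taking $w^0=0$ gives random layers. Taking a ring lattice for $w^0$ gives small-world layers with added shortcuts, where the weights of coinciding links add.

Finally, consider a random multiplex network. All its links are independent, with probabilities of order $d/N$ (at most $1/2$) and weights of order $1/d$ that depend only on the layers of their endpoints. Let $W_0$ be the block-constant matrix of expected weights. The matrix Bernstein inequality \cite{Tropp} gives $\|W-W_0\|=O(\sqrt{\log N/d})$ with probability tending to one, which is (E). The Chernoff bound shows that the total weight from each node to each layer is within $o(1)$ of its mean, uniformly over the nodes. This gives \eqref{scaling} and, when these means converge, the additional assumption of Proposition~1.

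\begin{thebibliography}{99}
\bibitem{Ruelle} D. Ruelle, Large volume limit of the distribution of characteristic exponents in turbulence, Commun. Math. Phys. 87, 287 (1982).
\bibitem{AB} C. G. Antonopoulos and M. S. Baptista, Maintaining extensivity in evolutionary multiplex networks, arXiv:1512.05916.
\bibitem{Luccioli} S. Luccioli, S. Olmi, A. Politi and A. Torcini, Collective dynamics in sparse networks, Phys. Rev. Lett. 109, 138103 (2012).
\bibitem{Takeuchi} K. A. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi and A. Torcini, Extensive and subextensive chaos in globally coupled dynamical systems, Phys. Rev. Lett. 107, 124101 (2011).
\bibitem{Velasco} D. Velasco, J. M. L\'opez and D. Paz\'o, Nonuniversal large-size asymptotics of the Lyapunov exponent in turbulent globally coupled maps, arXiv:2110.01949.
\bibitem{SK} K. Shinoda and K. Kaneko, Chaotic Griffiths phase with anomalous Lyapunov spectra in coupled map networks, arXiv:1605.02191.
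\bibitem{Clark} D. G. Clark, Lyapunov spectrum of random neural networks, arXiv:2610.12426.
\bibitem{WD} H. A. Wang and W. P. Dai, Full Lyapunov spectra of random neural networks, Part I: Finite-time and asymptotic theory, arXiv:2610.14922.
\bibitem{Daido} H. Daido, Coupling sensitivity of chaos, Prog. Theor. Phys. 72, 853 (1984).
\bibitem{LPR} R. Livi, A. Politi and S. Ruffo, Scaling-law for the maximal Lyapunov exponent, J. Phys. A 25, 4813 (1992).
\bibitem{DH} B. Derrida and H. J. Hilhorst, Singular behaviour of certain infinite products of random $2\times2$ matrices, J. Phys. A 16, 2641 (1983).
\bibitem{GGG} G. Genovese, G. Giacomin and R. L. Greenblatt, Singular behavior of the leading Lyapunov exponent of a product of random $2\times2$ matrices, arXiv:1602.03633.
\bibitem{Kesten} H. Kesten, Random difference equations and renewal theory for products of random matrices, Acta Math. 131, 207 (1973).
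\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer (1997).
\bibitem{AM} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Commun. Math. Phys. 157, 245 (1993).
\bibitem{Herman} M. R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov, Comment. Math. Helv. 58, 453 (1983).
\bibitem{TT} G. Tenaglia and M. Tanzi, Uniform in time propagation of chaos for noisy mean-field coupled maps, arXiv:2609.05769.
\bibitem{Talagrand} M. Talagrand, A new look at independence, Ann. Probab. 24, 1 (1996).
\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12, 389 (2012).
\end{thebibliography}

\end{document}
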